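\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Simulating Ruin for Heavy-tailed Random Walks at Bounded Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study unbiased simulation of the probability $u(b)$ that a random walk with negative drift ever exceeds $b$. For regularly varying increments of index $\iota$, Blanchet and Liu obtained bounded relative variance at expected cost $O(b)$ when $\iota>3/2$, and argued that this threshold appears necessary. We remove both the threshold and the dependence on $b$. Our estimator lies between two fixed multiples of $u(b)$, has vanishing relative error, and has expected cost bounded in $b$, for every $\iota>1$ and also for lognormal and Weibull-type tails. More generally, it applies whenever the increment law is not purely singular and its integrated tail is subexponential. The cost is then of order at most $\log(1/u(b))/\log\log(1/u(b))$, and we prove that no smaller order is possible over this class. We also sample the all-time maximum exactly, in finite expected time, with no moment beyond the first. Finally, we prove that the threshold $3/2$ does bind for importance sampling estimators that generate the path up to ruin.
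\end{abstract}

\section{Introduction}

The work needed to estimate a small probability is the product of the number of replications and the cost of each one. For heavy-tailed random walks the first factor is well understood. The second is the subject of this paper.

Let $S_n=X_1+\dots+X_n$, $S_0=0$, have i.i.d.\ increments with mean $\mu\in(-\infty,0)$. Put $M=\sup_{n\ge0}S_n$ and $\tau_b=\inf\{n\ge1:S_n>b\}$. We wish to estimate
\[
u(b)=P(\tau_b<\infty)=P(M>b),\qquad b\ge0.
\]
An unbiased estimator $Z_b$ is \emph{strongly efficient} if $\mathrm{Var}(Z_b)/u(b)^2$ is bounded in $b$. It has \emph{vanishing relative error} if this ratio tends to zero.

Blanchet and Glynn \cite{BG} gave a strongly efficient state-dependent importance sampler for increments in the class $S^*$. Blanchet and Liu \cite{BL} used finite mixtures, which let them control the termination time as well. For regularly varying tails of index $\iota>3/2$ they obtain strong efficiency at expected cost $O(b)$. For $\iota\le3/2$ they control, at that cost, only the moments of order $1+\gamma$ with $\gamma<(\iota-1)/(2-\iota)$. For Weibull-type tails of shape $\beta$ their cost is $O(b^{1-\beta})$. They give heuristic reasons why the restrictions on $\iota$ and $\gamma$ should be optimal within a reasonable class of algorithms. Murthy, Juneja and Blanchet \cite{MJB} met the same threshold with state-independent methods, and proved that their framework cannot cross it. They obtain vanishing relative error at cost $O(b)$ when the increments have finite variance. For the related problem of sampling $M$ exactly, Blanchet and Wallwater \cite{BW} achieve finite expected running time under a moment of order greater than two. Their algorithm has infinite expected running time when the variance is infinite.

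All of these algorithms generate a path leading to ruin, and such paths are long. The $M/G/1$ queue suggests another route. There $M$ is a geometric sum of ladder heights with an explicit law, and the sum can be treated directly \cite{AK,BLi}. For a general walk the ladder height law is unknown. We show that it can nevertheless be sampled without generating the excursion that produces it. This has the following consequences.

\begin{enumerate}
\item For all the distributions treated in \cite{BL}, including every $\iota>1$, there is an unbiased estimator with vanishing relative error whose expected cost is bounded in $b$ (Theorem \ref{ThmMain}).

\item The estimator covers every subexponential integrated tail at a sublogarithmic cost in $1/u(b)$. We determine the optimal order of this cost over the class (Theorems \ref{ThmMain} and \ref{ThmLower}).

\item The maximum $M$ can be sampled exactly in finite expected time with only a first moment. In the subexponential case it can also be sampled given $M>b$ (Theorem \ref{ThmExact}).

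\item The restrictions predicted in \cite{BL} hold for every change of measure on paths (Theorem \ref{ThmIS}). They are thus limitations of that method and not of the problem.
\end{enumerate}

Several of our tools are known. Bernoulli factories go back to \cite{AGT,KO,NP}, and we use the one of Huber \cite{Hu}. They were applied to perfect simulation in \cite{FH,LDL} and related to nonnegative unbiased estimation in \cite{JT}. Randomized Neumann series are due to von Neumann and Ulam (see \cite{FL}). Our treatment of the Green function is a constructive relative of Stone's decomposition \cite{St}, and it uses the Ornstein--Mineka coupling (see \cite{Li}). Weighting steps by the integrated tail is the idea behind \cite{BG}.

Section \ref{SecMain} states the results and Section \ref{SecPre} collects preliminaries. Ladder heights are sampled in Section \ref{SecLadder}, and the estimator is built in Section \ref{SecEst}. Section \ref{SecLower} contains the lower bounds and Section \ref{SecEx} gives examples. Auxiliary proofs are in the appendices.

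\section{Main Results}\label{SecMain}

Let $X$ be a generic increment, with law $F$ and tail $\bar F(x)=P(X>x)$. We assume throughout that $\bar F(x)>0$ for all $x$. For $x\ge0$ set
\[
G(x)=E(X-x)^+=\int_x^\infty\bar F(t)\,dt,\qquad G_-(x)=E(-X-x)^+ .
\]
Let $T(x)=G(x)/G(0)$ for $x\ge0$ and $T(x)=1$ for $x<0$, and put $R=-\log T$. We write $Y,Y_1,Y_2$ for independent variables with tail $T$. The letter $K$ denotes finite constants that depend only on $F$ and may change from line to line.

\medskip
\textbf{Assumption C:} The absolutely continuous part of $F$ is not zero.

\medskip
\textbf{Assumption S:} $Y$ is subexponential, that is, $P(Y_1+Y_2>x)\sim2T(x)$.

\medskip
\textbf{Assumption D:} For some $\delta>0$ and all $0\le x\le y$,
\[
T(x)T(y)\le K(1+R(x))^{-1-\delta}\,T(x+y).
\]

We denote by $f$ a finite density of the absolutely continuous part of $F$, chosen to vanish on a set carrying the singular part.

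In \cite{BL}, $F$ has a density, so C holds, and one of two further conditions is imposed. Their \emph{Assumption A} is that $\bar F$ is regularly varying of index $-\iota$, with $\iota>1$. Their \emph{Assumption B} concerns $\Lambda=-\log\bar F$ and $\lambda=\Lambda'$. It includes (B1) $x\lambda(x)\to\infty$, and (B2) $x\lambda(x)\le\beta_0\Lambda(x)$ for some $\beta_0<1$ and all large $x$. It also includes eventual concavity of $\Lambda$, which we do not need. By Lemma \ref{LemAB}, either A or B1--B2 implies both S and D.

\subsection{The cost model}

An \emph{algorithm} is a finite program that operates on real numbers and takes $b$ as input. Each of the following has unit cost:
\begin{itemize}
\item drawing a uniform random number;
\item an arithmetic operation, comparison, memory access, integer part, exponential or logarithm;
\item evaluating $f$, $\bar F$, $G$ or $G_-$, or the generalized inverse $\phi^{-1}(v)=\inf\{x:\phi(x)\le v\}$ of one of the last three.
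\end{itemize}
The program may contain rational tuning constants that depend on $F$ but not on $b$.

In particular $X$ and $Y$, possibly conditioned to exceed a given level, can be drawn at constant cost. The analysis in \cite{BL} likewise charges constant cost for conditioned increments and for values of $f$, $\bar F$ and $G$. We use in addition $G_-$ and the inverses of the two integrated tails. No convolution of $F$ and no Wiener--Hopf factor is assumed to be available.

\subsection{Summary of the results}

Define
\[
u_*(b)=\frac{G(b)}{|\mu|+G(b)},\qquad \ell(b)=\frac{e+R(b)}{\log(e+R(b))}.
\]
The function $\ell$ is nondecreasing. Under S we have $R(b)=\log(1/u(b))+O(1)$ and $R(b)=o(b)$.

\begin{theorem}\label{ThmMain}
Under Assumptions C and S there is an algorithm whose output satisfies, for every $b\ge0$,
\[
EZ_b=u(b)\qquad\text{and}\qquad u_*(b)\le Z_b\le Ku_*(b)\quad\text{a.s.}
\]
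Moreover, $E|Z_b/u(b)-1|^q\to0$ as $b\to\infty$ for every $q>0$. The expected cost is at most $K\ell(b)$. If D also holds, the algorithm can be chosen to have expected cost at most $K$. In particular this is so, given C, under A with any $\iota>1$ and under B1--B2.
\end{theorem}

By Hoeffding's inequality, $O(\varepsilon^{-2}\log(2/\delta))$ replications give relative error $\varepsilon$ with probability $1-\delta$. Under A this is also the total expected cost. For $\iota\le3/2$, the corresponding bound in \cite{BL} is $O(\varepsilon^{-2/\gamma}\delta^{-1/\gamma}b)$.

Let $\mathbf H$ be the finite list of strict ascending ladder heights, that is, of the successive increases of the running maximum. It determines $M$ and, on $\{M>b\}$, the overshoot $S_{\tau_b}-b$.

\begin{theorem}\label{ThmExact}
(i) Under Assumption C, the list $\mathbf H$, and hence $M$, can be sampled exactly at finite expected cost.

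(ii) Under C and S, the law of $\mathbf H$ given $M>b$ can be sampled exactly at expected cost at most $K\ell(b)$, and at most $K$ if D holds.
\end{theorem}

One would like bounded cost under S alone. The next result shows that this is impossible, and that $\ell$ cannot be replaced by any smaller order of growth in $R(b)$.

\begin{theorem}\label{ThmLower}
Let $\eta$ be a positive nonincreasing function with $\eta(t)\to0$ as $t\to\infty$. There is a law $F$ satisfying C and S for which no algorithm gives, for all large $b$, an unbiased estimator of $u(b)$ with $EZ_b^2=O(u(b)^2)$ at expected cost $O(\eta(R(b))\ell(b))$.
\end{theorem}

The last theorem concerns importance sampling on paths. If $Z$ is the likelihood ratio estimator under any admissible change of measure, and $N$ is the ruin time of the simulated path, then
\begin{equation}\label{IS}
E[Z;N=n]=P(\tau_b=n),\qquad n\ge1.
\end{equation}

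\begin{theorem}\label{ThmIS}
Let $Z\ge0$ and $N$ satisfy \eqref{IS}. Let $\gamma>0$ and $s=\gamma/(1+\gamma)$.

(i) If $E(X^+)^{1+s}=\infty$, then $EZ^{1+\gamma}$ and $EN$ are not both finite. Under A this is the case when $\iota<2$ and $\gamma>(\iota-1)/(2-\iota)$, and in particular when $\gamma=1$ and $\iota<3/2$.

(ii) Under A, if $EZ^{1+\gamma}=O(u(b)^{1+\gamma})$ as $b\to\infty$, then $EN=\Omega(b)$.
\end{theorem}

\begin{remark}
Assumption C is used only in Section \ref{SecLadder}, and Remark \ref{RemLattice} there covers lattice walks. We do not know whether Theorem \ref{ThmMain} holds for purely singular nonlattice laws. Our algorithms return ladder heights and not paths, so for general path functionals one still needs a method such as that of \cite{BL}.
\end{remark}

\section{Preliminaries: Ladder heights, heavy tails and weighted samplers}\label{SecPre}

\subsection{Ladder heights and heavy tails}

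Let $\pi$ be the law of $M$, and put
\[
H(dx)=P(S_{\tau_0}\in dx,\tau_0<\infty),\quad U=\sum_{n\ge0}F^{*n},\quad V(dy)=\sum_{n\ge0}P(S_n\in dy,n<\tau_0).
\]
Let $\tau_-=\inf\{n\ge1:S_n\le0\}$ and let $H_-$ be the law of $S_{\tau_-}$. We use the following standard facts \cite[Chapter VIII]{As}. The mass $p$ of $H$ is less than one. Both $\tau_-$ and $S_{\tau_-}$ are integrable, and $\sup_xU([x,x+1])<\infty$. Finally,
\begin{equation}\label{WH}
\pi=(1-p)\sum_{n\ge0}H^{*n},\quad V=\sum_{n\ge0}H_-^{*n},\quad H=(V*F)|_{(0,\infty)},\quad U=V+H*U .
\end{equation}

Under S we also use three classical results (see \cite{As,FKZ}). First, $T$ is long-tailed: $T(x+1)\sim T(x)$. Second, if $Y'\ge0$ is independent of $Y$ and $P(Y'>x)\sim cT(x)$, then $P(Y+Y'>x)\sim(1+c)T(x)$. Third, the Pakes--Veraberbeke theorem gives
\begin{equation}\label{PV}
u(b)\sim G(b)/|\mu|\sim u_*(b).
\end{equation}

The variable $R(Y)$ is standard exponential. Set $t_b=R(b/2)$ and
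\[
\psi_b(t)=e^{-t}\,T(b-R^{-1}(t))/T(b),\qquad0\le t\le t_b.
\]
On $\{Y_1+Y_2>b\}$, either both variables exceed $b/2$ or exactly one of them is at most $b/2$. Hence
\begin{equation}\label{Split}
\frac{P(Y_1+Y_2>b)}{T(b)}=\psi_b(t_b)+2\int_0^{t_b}\psi_b(t)\,dt .
\end{equation}

The next three lemmas are proved in Appendix \ref{AppA}.

\begin{lemma}\label{LemAB}
If $T$ is long-tailed, then D implies S. Either A or B1--B2 implies both S and D.
\end{lemma}

\begin{lemma}\label{LemMass}
Under S, $\bar F(z)=o(G(z))$ and $\int_{(0,z]}H(dx)\,T(z-x)/T(z)\to p$ as $z\to\infty$.
\end{lemma}

\begin{lemma}\label{LemBalance}
For every $b\ge0$,
\[
(|\mu|+G(b))\,u(b)=G(b)+E[G(b-M)-G(b);\,0<M\le b]+E[G_-(M-b);\,M>b].
\]
In particular $u\ge u_*$.
\end{lemma}

The inequality $u\ge u_*$ is known; see \cite[Chapter 5]{FKZ}. We need the exact remainder.

\subsection{Weighted samplers}

\begin{definition}
A \emph{sampler} of a finite signed measure $\nu$ is a procedure that returns a pair $(W,\xi)$ with $E[W\phi(\xi)]=\int\phi\,d\nu$ for all bounded measurable $\phi$. It has \emph{bound} $c$ if $|W|\le c$, and it is \emph{positive} if $W\ge0$. An \emph{estimator} of a number is a sampler on a one-point space. A sampler is \emph{cheap} if its bound and its expected cost are finite, uniformly in any parameter on which it depends.
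\end{definition}

Samplers of $\nu_1,\nu_2$ with bounds $c_1,c_2$ give one of $\nu_1+\nu_2$ with bound $c_1+c_2$: run the $i$th with probability $c_i/(c_1+c_2)$, and divide its weight by that probability. Every call of a subroutine uses fresh random numbers. Hence the expected total cost of a random number of calls is at most their expected number times a uniform bound on the expected cost of one call.

\begin{theorem}[Huber \cite{Hu}]\label{ThmHuber}
Let $C>1$ and $\varepsilon\in(0,1)$. There is a procedure which, given i.i.d.\ Bernoulli$(q)$ variables with $q$ unknown and $Cq\le1-\varepsilon$, returns a Bernoulli$(Cq)$ variable. It uses on average at most $9.5\,C/\varepsilon$ of them, and a bounded number of other operations for each one used.
\end{theorem}

This lets us turn a bound on the mean weight into an almost sure bound.

\begin{lemma}\label{LemRescale}
Let $\varepsilon\in(0,1)$ and $0<c'<c$. Suppose that $\nu$ has a sampler with bound $c$ and $E|W|\le(1-\varepsilon)c'$. Then $\nu$ has a sampler with bound $c'$ that calls the first at most $11c/(\varepsilon c')$ times on average. It is positive if the first is.
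\end{lemma}

\begin{proof}
A trial consists of running the sampler and accepting with probability $|W|/c$. It succeeds with probability $q=E|W|/c$. Use trials and Theorem \ref{ThmHuber} to draw a Bernoulli$(cq/c')$ variable. If it is zero, return weight zero. Otherwise run new trials until one succeeds, and return $(c'\,\mathrm{sgn}\,W,\xi)$ from that trial. If $q=0$ the claim is clear. If $q>0$, the weighted mean of $\phi$ is
\[
\frac{cq}{c'}\cdot c'\cdot\frac{E[W\phi(\xi)]}{cq}=\int\phi\,d\nu .
\]
The second stage uses $(cq/c')/q=c/c'$ trials on average.
\end{proof}

\begin{lemma}\label{LemPos}
Let $0<c_0<c$. If a number $v\ge c_0$ has an estimator with bound $c$, then it has an estimator with values in $[0,c]$ that calls the first at most $22c/c_0$ times on average.
\end{lemma}

\begin{proof}
The variable $c-W$ lies in $[0,2c]$ and has mean at most $(1-c_0/c)c$. Lemma \ref{LemRescale} gives an estimator $W'\in[0,c]$ of $c-v$. Return $c-W'$.
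\end{proof}

\begin{lemma}\label{LemNeumann}
Let $J(z,\cdot)$ and $\nu(z,\cdot)$ be signed kernels with cheap samplers, and suppose that those of $J$ satisfy $E|W|\le\rho_0<1$ for all $z$. Then $\sum_{n\ge0}J^n\nu(z,\cdot)$ has a cheap sampler, which is positive if the given ones are. It makes at most one call for $\nu$. Its bound and its expected number of calls for $J$ are controlled by $\rho_0$ and the given bounds alone.
\end{lemma}

\begin{proof}
Fix $\rho\in(\rho_0,1)$. By Lemma \ref{LemRescale} we may assume that the samplers of $J$ have bound $\rho$. Draw $N$ with $P(N=n)=(1-\rho)\rho^n$, $n\ge0$. From $z$ make $N$ successive $J$-steps, with weights $W_1,\dots,W_N$, and then one $\nu$-step, with output $(W,\xi)$. Return $\xi$ with weight $(1-\rho)^{-1}W\prod_{i\le N}(W_i/\rho)$. The event $\{N=n\}$ contributes $J^n\nu(z,\cdot)$, and the weight is at most $|W|/(1-\rho)$ in absolute value.
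\end{proof}

\section{Sampling the ladder heights}\label{SecLadder}

In this section we assume only C. By \eqref{WH}, a ladder height is produced by a jump from a point drawn from $V$. That point may be very deep, and walking down to it is too expensive. We will instead estimate the density of $V$ there, starting from the Green function $U$.

Choose $r$ so that $a(x)=\min\{f(x),1\}I(|x|\le r)$ has integral $\alpha>0$. \emph{Mark} an increment $X$ with probability $a(X)/f(X)$, where $0/0=0$. Then $P(X\in dx,\text{ marked})=a(x)\,dx$. Define the bounded function
\[
w(x)=(U*a)(x)=\sum_{n\ge0}Ea(x-S_n).
\]

\begin{proposition}\label{PropGreen}
The value $w(x)$ has a cheap estimator, uniformly in $x\in\mathbb R$. Moreover, $w(x)\to\alpha/|\mu|$ as $x\to-\infty$.
\end{proposition}

\begin{proof}
Let $k(x)=P(X\le x)-I(x\ge0)$, so that $\int k=|\mu|$ and $\int|k|=E|X|$. We have $(F^{*n}*k)(x)=P(S_{n+1}\le x)-P(S_n\le x)$. The partial sums over $n$ telescope and converge boundedly to $I(x<0)$. Convolve with $a$ and use Fubini's theorem, which applies since $w$ is bounded. This gives
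\[
(k*w)(x)=\int_x^\infty a(t)\,dt.
\]
For $m\ge1$ define the signed measure $\kappa=F^{*m}-|\mu|^{-1}F^{*m}*k$, which has total mass zero. From $w=\sum_{n<m}F^{*n}*a+F^{*m}*w$ we obtain
\begin{equation}\label{Fred}
w=g+\kappa*w,
\end{equation}
where
\[
g(x)=\sum_{n<m}Ea(x-S_n)+|\mu|^{-1}P(S_{m+1}>x,\ X_{m+1}\text{ marked}).
\]
Simulating $m+1$ steps gives a cheap estimator of $g(x)$. We next show that, for large $m$, the measure $\kappa$ has a cheap sampler with $E|W|\le1/2$.

Draw $\zeta$ with density $|k|/E|X|$, by inverting $G$ or $G_-$. Put $\sigma=\mathrm{sgn}\,k(\zeta)$ and $c=E|X|/|\mu|$, so that $cE\sigma=1$. If, given $\zeta$, each of $S$ and $S'$ is a walk with step law $F$, then
\begin{equation}\label{Kappa}
\int\phi\,d\kappa=cE[\sigma(\phi(S_m)-\phi(\zeta+S'_m))].
\end{equation}

We couple the two walks as follows. Translation is continuous in $L^1$, so there is $h_0>0$ with $\int\min\{f(x),f(x+h)\}\,dx>0$ for $|h|\le h_0$. Let $h=\zeta/\lceil|\zeta|/h_0\rceil$. Given $X_n$, propose $X_n\pm h$ with a fair sign. Accept the proposal as $X_n'$ with probability $\min\{1,f(X_n\pm h)/f(X_n)\}$, taken to be zero if $f(X_n)=0$. Otherwise put $X'_n=X_n$. This Metropolis move preserves $F$. The difference $X'_n-X_n$ equals each of $h$ and $-h$ with the same probability $\frac12\int\min\{f(x),f(x+h)\}\,dx>0$. Once $\zeta+S'_n=S_n$, give both walks the same increments.

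Until that time, $\zeta+S'_n-S_n$ is a lazy simple symmetric walk on $h\mathbb Z$. By recurrence, $P(\zeta+S'_m\ne S_m)\to0$ as $m\to\infty$. If the walks have met by time $m$, return weight zero. Otherwise return $(2c\sigma,S_m)$ or $(-2c\sigma,\zeta+S'_m)$ with equal probabilities. By \eqref{Kappa} this samples $\kappa$. Fix $m$ so large that $E|W|\le1/2$.

The total variation of $\kappa$ is then at most $1/2$. Since $w$ is bounded, \eqref{Fred} gives $w=\sum_{j\ge0}\kappa^{*j}*g$, and Lemma \ref{LemNeumann} provides the estimator. As $x\to-\infty$ we have $g(x)\to\alpha/|\mu|$. For $j\ge1$ we have $(\kappa^{*j}*g)(x)\to0$, because $\kappa^{*j}$ has mass zero. The limit of $w$ follows by dominated convergence.
\end{proof}

A \emph{ladder variable} is a random variable with law $H+(1-p)\delta_\dagger$, where $\dagger$ means that no further ladder height occurs. To pass from $U$ to $V=U-H*U$ we need ladder variables, which are the very objects we want to generate. The proof below arranges for the resulting recursion to be subcritical.

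\begin{proposition}\label{PropLadder}
(a) A ladder variable can be generated at finite expected cost.

(b) For $x\ge0$, the measure $H|_{(x,\infty)}$ has a positive sampler with bound $K(\bar F(x)+G(x))$ and expected cost at most $K$.
\end{proposition}

\begin{proof}
In Steps 1--3 we suppose that an oracle supplies independent ladder variables. Step 4 removes it.

\emph{Step 1: the density of $V$.} Let $V_0$ be the part of $V$ that comes from paths with no marked step. On $(-\infty,0]$ define the kernels
\[
J_\pm(y,B)=P(y\pm X\in B,\ y\pm X\le0,\ X\text{ unmarked}).
\]
They have cheap positive samplers with mean weight at most $1-\alpha$. By Lemma \ref{LemNeumann}, $V_0=\sum_nJ_+^n(0,\cdot)$ has a cheap positive sampler, which does not use the oracle.

The part of $V$ from paths whose final step is marked has density
\[
v_1(y)=(V*a)(y)=w(y)-\int H(dx)\,w(y-x),\qquad y\le0.
\]
The kernels $J_+$ and $J_-$ are adjoint with respect to Lebesgue measure on $(-\infty,0]$. Decomposing at the last marked step therefore shows that $V-V_0$ has density
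\[
v=\sum_{n\ge0}J_-^nv_1\ge v_1\ge0 .
\]
Proposition \ref{PropGreen} and one oracle call give a cheap estimator of $v_1(y)$. Lemma \ref{LemNeumann} then gives one of $v(y)$. Also $v_1(y)\to(1-p)\alpha/|\mu|>0$ as $y\to-\infty$. By Lemma \ref{LemPos}, there are constants $L_0,c_1,c_2>0$ with the following property. For all $y<-L_0$, the value $v(y)$ has an estimator $\hat v(y)\in[0,c_1]$ whose expected cost and expected number of oracle calls are at most $c_2$.

\emph{Step 2: near and far parts.} Fix $\rho\in(p,1)$. Then fix $L\ge L_0$ so large that
\[
\varepsilon:=c_1G(L)\le\min\{1-\rho,\ 1/(2c_2)\}.
\]
Write $V=V_{\rm near}+V_{\rm far}$, where
\[
V_{\rm near}=V|_{[-L,0]}+V_0|_{(-\infty,-L)},\qquad V_{\rm far}(dy)=v(y)I(y<-L)\,dy .
\]
The measure $e^yH_-(dy)$ has mass less than one. Running the walk until $\tau_-$ gives a cheap positive sampler of it. By \eqref{WH} and Lemma \ref{LemNeumann}, $e^yV(dy)$ has one too. Multiplying the weight by $e^{-y}I(y\ge-L)$ handles $V|_{[-L,0]}$. Thus $V_{\rm near}$ has a cheap positive sampler that does not use the oracle.

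By \eqref{WH}, $H|_{(x,\infty)}$ is the sum of the restrictions to $(x,\infty)$ of $V_{\rm near}*F$ and $V_{\rm far}*F$. We sample these as follows.
\begin{itemize}
\item \emph{Near part.} Draw $(W,y)$ from the sampler of $V_{\rm near}$, and then $X$ given $X>x-y$. Return $(W\bar F(x-y),\,y+X)$. The bound is $K\bar F(x)$.
\item \emph{Far part.} Draw $t$ with density $\bar F(t)/G(x+L)$ on $(x+L,\infty)$, and then $X$ given $X>t$. Put $y=x-t$ and return $(G(x+L)\hat v(y),\,y+X)$. The bound is $c_1G(x+L)$.
\end{itemize}
This proves (b), given the oracle.

\emph{Step 3: one ladder variable.} Take $x=0$. The near part has mass at most $p<\rho$, so by Lemma \ref{LemRescale} it has a positive sampler with bound $\rho$. With probability $\rho$, run this sampler and accept its point with probability $W/\rho$. With probability $\varepsilon$, run the far sampler instead and accept its point with probability $W/\varepsilon$. If no point is accepted, return $\dagger$.

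The output is a ladder variable. Only the far sampler uses the oracle, so the expected number of oracle calls is at most $\varepsilon c_2\le1/2$. The remaining work has finite mean $c_3$.

\emph{Step 4: recursion.} This is an instance of the principle discussed in \cite{Hu2}. Let $\mathcal A_0$ be the oracle, at no cost. Let $\mathcal A_{j+1}$ be the procedure of Step 3 with each oracle call answered by an independent run of $\mathcal A_j$. By induction, $\mathcal A_j$ returns a ladder variable, has expected cost at most $2c_3$, and makes on average at most $2^{-j}$ oracle calls.

Let $\mathcal A$ be the procedure that answers each oracle call by calling itself. With the same random numbers, $\mathcal A$ and $\mathcal A_j$ run identically unless $\mathcal A_j$ calls the oracle. That event decreases in $j$ and has probability at most $2^{-j}$. Hence $\mathcal A$ halts almost surely and returns a ladder variable. By monotone convergence its expected cost is at most $2c_3$. This proves (a). Using $\mathcal A$ as the oracle in Step 2 proves (b).
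\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}(i)]
Generate ladder variables until the first $\dagger$. On average $1/(1-p)$ are needed.
\end{proof}

\begin{remark}\label{RemLattice}
Proposition \ref{PropLadder} also holds for integer-valued $X$, with $f$ the mass function and counting measure in place of Lebesgue measure. After rescaling, the support generates $\mathbb Z$. We may also assume $f(0)>0$, since inserting zero steps does not change $H$. In the coupling, replace $\zeta$ by $\lfloor\zeta\rfloor$, and draw $h$ afresh at each step from a finite subset of the support that generates $\mathbb Z$. The difference of the walks is then symmetric and irreducible with bounded steps, hence recurrent. In Step 2 take $x$ and $L$ to be integers, and let $t$ be the integer part of a draw from $\bar F(t)\,dt$ on $(x+L+1,\infty)$, with normalizing constant $G(x+L+1)$. Nothing else changes.
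\end{remark}

\section{Controlling the relative error and the termination time}\label{SecEst}

We now assume C and S. Put $\ell_*(b)=1$ if D holds and $\ell_*(b)=\ell(b)$ otherwise. All dependence of the cost on $b$ comes from the following problem about two summands.

\begin{proposition}\label{PropPair}
The measure $P(Y_1\in dy,\,Y_1+Y_2>b)=P(Y\in dy)\,T(b-y)$ has a positive sampler with bound $KT(b)$ and expected cost at most $K\ell_*(b)$.
\end{proposition}

\begin{proof}
The case $b=0$ is trivial, so let $b>0$. By S, the expression \eqref{Split} is at most some constant $K_0$. We sample $(Y_1,Y_2)$ on each of the three events behind \eqref{Split}, and keep $Y_1$.

On the event that both exceed $b/2$, draw them from their conditional laws, with weight $T(b/2)^2\le K_0T(b)$. The other two events are symmetric. On $\{Y_1\le b/2\}$, take $(W,t)$ from a sampler of $\psi_b(t)\,dt$. Set $Y_1=R^{-1}(t)$, draw $Y_2$ given $Y_2>b-Y_1$, and use the weight $T(b)W$. It therefore suffices to find a positive sampler of $\psi_b(t)\,dt$ with bound $K$.

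Under D we have $\psi_b(t)\le K(1+t)^{-1-\delta}$. Draw $t$ with density $\delta(1+t)^{-1-\delta}$ on $(0,\infty)$, and use the ratio of the densities as the weight.

In general, let $n=\lceil4t_b/\log(e+t_b)\rceil$ and $d=t_b/n$, so that $e^{2d}\le(e+t_b)^{1/2}$. Since $e^t\psi_b(t)$ is nondecreasing, $\psi_b$ is dominated by the step function $\bar\psi$ that equals $e^d\psi_b(id)$ on $((i-1)d,id]$, $1\le i\le n$. For the same reason, $d\,\psi_b(id)\le e^d\int_{id}^{(i+1)d}\psi_b$ for $i<n$. Hence
\[
\int_0^{t_b}\bar\psi\le e^{2d}\int_0^{t_b}\psi_b+de^d\psi_b(t_b)\le K_0(e+t_b)^{1/2}.
\]
Tabulate the partial integrals of $\bar\psi$ once, at cost $O(n)$. A draw from the density proportional to $\bar\psi$ then costs $O(\log(n+1))$ by binary search. Give it the weight $(\psi_b(t)/\bar\psi(t))\int\bar\psi$. This samples $\psi_b(t)\,dt$ with bound $K_0(e+t_b)^{1/2}$ and mean weight at most $K_0/2$. Lemma \ref{LemRescale} reduces the bound to $K_0$, using $O((e+t_b)^{1/2})$ draws on average. The total expected cost is
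\[
O\big(n+(e+t_b)^{1/2}\log(n+1)\big)=O(\ell(b)).
\]
\end{proof}

\begin{lemma}\label{LemConv}
Let $\nu$ be a finite measure on $(0,\infty)$. Suppose that for each $x\in[0,b]$ the restriction $\nu|_{(x,\infty)}$ has a positive sampler with bound $KT(x)$ and expected cost at most $K\ell_*(b)$. Then $\nu(dx)\,T(b-x)$ has a positive sampler with bound $KT(b)$ and expected cost at most $K\ell_*(b)$.
\end{lemma}

\begin{proof}
Take $(W,y)$ from Proposition \ref{PropPair}. Then take $(W',\xi)$ from the sampler of $\nu$ restricted to $((b-y)^+,\infty)$. Return $\xi$ with weight $WW'/T(b-y)\le KT(b)$. The weighted mean of $\phi$ is
\[
\int P(Y\in dy)\int_{x>b-y}\phi(x)\,\nu(dx)=\int\phi(x)\,T(b-x)\,\nu(dx).
\]
\end{proof}

\begin{proposition}\label{PropTail}
The measure $P(\mathbf H\in\cdot\,,M>b)$ has a positive sampler with bound $KT(b)$ and expected cost at most $K\ell_*(b)$.
\end{proposition}

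\begin{proof}
By Lemma \ref{LemMass} there are $\rho_0<1$ and $z_0$ such that $\int_{(0,z]}H(dx)\,T(z-x)\le\rho_0T(z)$ for $z>z_0$. Let $\mathbf s$ be a finite list of positive numbers with sum $b-z$, where $z\in[0,b]$. Write $(\mathbf s,\mathbf H)$ for the concatenated list, and define
\[
\Phi(\mathbf s,\cdot)=P((\mathbf s,\mathbf H)\in\cdot\,,M>z)/T(z).
\]
For $z\le z_0$ put $J(\mathbf s,\cdot)=0$ and $\nu(\mathbf s,\cdot)=\Phi(\mathbf s,\cdot)$. For $z>z_0$ put
\[
J(\mathbf s,\cdot)=\int_{(0,z]}H(dx)\frac{T(z-x)}{T(z)}\,\delta_{(\mathbf s,x)},\qquad
\nu(\mathbf s,\cdot)=\int_{(z,\infty)}\frac{H(dx)}{T(z)}\,P((\mathbf s,x,\mathbf H)\in\cdot).
\]
Conditioning on the first ladder height gives $\Phi=\nu+J\Phi$. The mass of $\Phi$ is at most $1/T(b)$ and that of $J$ is at most $\rho_0$. Therefore $\Phi=\sum_nJ^n\nu$.

By Proposition \ref{PropLadder}(b) and Lemma \ref{LemMass}, $H|_{(x,\infty)}$ has a positive sampler with bound $KT(x)$ and bounded cost. Together with Theorem \ref{ThmExact}(i), this gives a cheap positive sampler of $\nu$ for $z>z_0$. For $z\le z_0$, sample $\mathbf H$ and use the weight $I(M>z)/T(z)\le1/T(z_0)$.

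By Lemma \ref{LemConv} at level $z$, the kernel $J$ has a positive sampler with bound $K$, mean weight at most $\rho_0$, and expected cost at most $K\ell_*(z)\le K\ell_*(b)$. None of these constants depends on $b$. Apply Lemma \ref{LemNeumann} at the empty list and multiply the weight by $T(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}(ii)]
Run the sampler of Proposition \ref{PropTail} and accept its output with probability $W/(KT(b))$. Repeat until acceptance. The accepted list has the required conditional law. The acceptance probability is $u(b)/(KT(b))$, which is bounded below because $u\ge u_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Proposition \ref{PropTail} gives samplers of $\pi|_{(x,\infty)}$ for all $x\ge0$. Lemma \ref{LemConv} then gives a sampler $(W_1,\xi_1)$ of $\pi(dx)\,T(b-x)$ on $(0,\infty)$. Let $(W_2,\xi_2)$ sample $\pi|_{(b,\infty)}$. Both are positive, with bound $KT(b)$ and expected cost at most $K\ell_*(b)$. Define
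\begin{equation}\label{Z}
Z_b=\frac1{|\mu|+G(b)}\Big[G(b)+W_1I(\xi_1\le b)\frac{G(b-\xi_1)-G(b)}{T(b-\xi_1)}+W_2\,G_-(\xi_2-b)\Big],
\end{equation}
where a term with weight zero is omitted. By Lemma \ref{LemBalance}, $EZ_b=u(b)$. The factors multiplying $W_1$ and $W_2$ lie in $[0,G(0)]$ and $[0,G_-(0)]$ respectively. Hence $u_*(b)\le Z_b\le Ku_*(b)$.

The variable $Z_b/u_*(b)-1$ lies in $[0,K]$, and its mean tends to zero by \eqref{PV}. So all its moments tend to zero. Since $u\sim u_*$, the same is true of $|Z_b/u(b)-1|$. The final sentence of the theorem follows from Lemma \ref{LemAB}.
\end{proof}

\section{Lower bounds on the termination time}\label{SecLower}

\subsection{Arbitrary algorithms}

To prove Theorem \ref{ThmLower} we hide a small perturbation of $G$ in one of many disjoint intervals. An unbiased estimator must account for the perturbation, but a fast algorithm rarely finds it.

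Put $\omega_1=10^{-6}$ and, for $j\ge1$,
\[
k_j=\omega_j^{-1/2},\quad\omega_{j+1}=\omega_je^{-k_j},\quad N_j=\Big\lfloor\frac{k_j}{20\log k_j}\Big\rfloor,\quad\varepsilon_j=\min\{1,\eta(k_j)^{1/4}\}.
\]
If $\chi$ is the chord of $e^{-t}$ over an interval $I$ of length $h$, then
\[
\int_Ie^t(\chi(t)-e^{-t})\,dt=A(h):=\frac{(e^h-1)(1-e^{-h})}h-h .
\]
Since $A(0+)=0$ and $A(3\log k_j)\ge k_j^2$, we can choose $h_j\in(0,3\log k_j]$ with $A(h_j)=\varepsilon_j/\omega_j$. Choose disjoint closed intervals $I_{j,1},\dots,I_{j,N_j}$ of length $h_j$ in $[0.6k_j,0.9k_j]$.

Let $T_{j,0}(t)=e^{-t}$ for $t\ge0$. For $i\ge1$, obtain $T_{j,i}$ from it by substituting the chord on $I_{j,i}$. Each $T_{j,i}$ is a convex tail function. Its hazard rate is at most $e^{h_j}$, and
\begin{equation}\label{Sand}
e^{-t}\le T_{j,i}(t)\le e^{h_j-t}.
\end{equation}
Let $\mathcal E$ be standard exponential. Choose rates $r_j>0$ inductively, so small that $r_j\le\varepsilon_j\omega_{j+1}$ and, for $j\ge2$,
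\begin{equation}\label{Rates}
r_j\le\frac{r_{j-1}}{12},\qquad
\max_{i<j}E\exp\Big(\frac{e^{h_j}r_j(\mathcal E+h_i)}{r_i}\Big)\le1+\frac1j,\qquad
\sum_{i<j}\omega_ie^{h_i-r_ik_j/r_j}\le\omega_{j+1}.
\end{equation}
For $\theta\in\prod_j\{0,\dots,N_j\}$ define
\[
G^\theta(x)=\sum_{j\ge1}\omega_jT_{j,\theta_j}(r_jx),\qquad x\ge0,
\]
and put $q=\sum_j\omega_jr_j$. Let $F^\theta$ have density $(1-q)e^x$ on $(-\infty,0)$. On $[0,\infty)$ let its tail be minus the right derivative of $G^\theta$. This is a probability law with integrated tail $G^\theta$ and negative mean $\sum_j\omega_j-(1-q)$, and it satisfies C. For $x>0$ we take $f^\theta(x)=\sum_j\omega_jr_j^2T''_{j,\theta_j}(r_jx)$, except that $f^\theta=0$ at the atoms.

Put $b_j=k_j/r_j$. By \eqref{Sand} and \eqref{Rates},
\begin{equation}\label{Gbj}
\omega_{j+1}\le G^\theta(b_j)\le4\omega_{j+1},\qquad\text{so that}\qquad R^\theta(b_j)=k_j+2\log k_j+O(1).
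\end{equation}
The next two lemmas are proved in Appendix \ref{AppB}.

\begin{lemma}\label{LemSub}
Every $F^\theta$ satisfies S.
\end{lemma}

\begin{lemma}\label{LemGap}
Suppose $\theta_j=0$, and let $\theta'$ be obtained from $\theta$ by changing $\theta_j$ to some $i\ge1$. Then $u^{\theta'}(b_j)-u^\theta(b_j)\ge\varepsilon_j\omega_{j+1}/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
Fix an algorithm and an integer $n\ge1$. Let $\Theta$ be the measurable set of those $\theta$ for which the following holds for every $j\ge n$: when run with $F^\theta$ at level $b_j$, the algorithm has expected cost at most $\varepsilon_j^3N_j$, and its output satisfies
\[
EZ=u^\theta(b_j),\qquad EZ^2\le n\,\omega_{j+1}^2 .
\]
Under a measure $\mathbb Q$, let the $\theta_j$ be independent, equal to $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,N_j\}$. We claim that $\mathbb Q(\Theta)=0$.

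Take $j\ge n$ with $\varepsilon_j<1/(32n)$. Suppose that $\theta\in\Theta$ and $\theta_j=0$, and let $\theta^{(i)}$ be $\theta$ with $\theta_j$ changed to $i$. This change leaves $G_-$ as it is, and alters $f$, $\bar F$ and $G$ only on $r_j^{-1}I_{j,i}$. It alters a value of $\bar F^{-1}$ or $G^{-1}$ only if the original value lies in that interval. Thus any one evaluation distinguishes $\theta$ from $\theta^{(i)}$ for at most one $i$.

Let $B_i$ be the event that the run under $\theta$ at level $b_j$ makes an evaluation distinguishing $\theta$ from $\theta^{(i)}$. Then $\sum_iP(B_i)\le\varepsilon_j^3N_j$. So at least half of the indices $i$ have $P(B_i)\le2\varepsilon_j^3$. With the same random numbers, the outputs $Z$ and $Z^{(i)}$ agree off $B_i$. If $\theta^{(i)}\in\Theta$ for such an $i$, then Lemma \ref{LemGap} and the Cauchy--Schwarz inequality give
\[
\tfrac12\varepsilon_j\omega_{j+1}\le E[|Z|+|Z^{(i)}|;B_i]\le2(2n\varepsilon_j^3)^{1/2}\omega_{j+1}.
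\]
This contradicts $\varepsilon_j<1/(32n)$.

Hence, whatever the other coordinates are, $\Theta$ excludes either the value $\theta_j=0$ or at least half of the other values. Its conditional probability given those coordinates is at most $3/4$. This holds for all large $j$, so $\mathbb Q(\Theta\cap B)\le\frac34\mathbb Q(B)$ for every cylinder set $B$. The inequality extends to all measurable $B$, and $B=\Theta$ proves the claim.

There are countably many algorithms and integers $n$, so some $\theta$ belongs to none of the sets $\Theta$. The law $F^\theta$ satisfies C and S. Suppose an algorithm as in the theorem existed for it. By \eqref{PV} and \eqref{Gbj}, its second moment at $b_j$ would be $O(\omega_{j+1}^2)$. Its cost would be $O(\eta(k_j)N_j)=O(\varepsilon_j^4N_j)$. Then $\theta\in\Theta$ for large $n$, a contradiction.
\end{proof}

\subsection{Changes of measure on paths}

\begin{proof}[Proof of Theorem \ref{ThmIS}]
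By \eqref{IS} and H\"older's inequality,
\begin{equation}\label{Holder}
E[\tau_b^s;\tau_b<\infty]=E[ZN^s;N<\infty]\le(EZ^{1+\gamma})^{1/(1+\gamma)}(EN)^s .
\end{equation}
By the law of large numbers there is $n_0$ such that, for all $n\ge n_0$ and $b\ge0$,
\[
P(\tau_b>n,S_n\ge2\mu n)\ge P(M=0)-P(S_n<2\mu n)\ge(1-p)/2 .
\]
The Markov property and Lemma \ref{LemBalance} then give
\[
P(n<\tau_b<\infty)\ge\tfrac12(1-p)\,u_*(b+2|\mu|n).
\]
So the left side of \eqref{Holder} is infinite when $\sum_nn^{s-1}G(b+2|\mu|n)=\infty$, that is, when $E(X^+)^{1+s}=\infty$. Under A this holds if $1+s>\iota$, which is the stated condition on $\gamma$. This proves (i).

For (ii) take $n=\lceil b\rceil$. Regular variation and \eqref{PV} show that the left side of \eqref{Holder} is $\Omega(b^su(b))$. The right side is $O(u(b)(EN)^s)$.
\end{proof}

\section{Implementation and examples}\label{SecEx}

One replication evaluates \eqref{Z}. It calls the sampler of Proposition \ref{PropTail} twice and that of Proposition \ref{PropPair} once more. The tuning constants, such as $m$, $L$, $\rho$ and $z_0$, need only be large enough or small enough, so they can be taken rational. In particular the value of $p$ is never used. We have not optimized these constants, and the nested use of Lemma \ref{LemRescale} can make them large. We make no claim about running times at moderate $b$.

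\paragraph{Regularly varying tails.} If $F$ has a density and $\bar F(x)\sim cx^{-\iota}$ with $1<\iota\le3/2$, then $E(X^+)^{3/2}=\infty$. By Theorem \ref{ThmIS}, no change of measure on paths has both finite variance and finite expected path length. The estimator \eqref{Z} has bounded cost and vanishing relative error. The same holds for $\bar F(x)\sim c/(x\log^2x)$, since the proof of Lemma \ref{LemAB} under A uses only regular variation of $G$.

\paragraph{Weibull-type and lighter tails.} Lognormal tails and Weibull tails of any shape $\beta<1$ satisfy B1--B2, so the cost is bounded. Assumption D also covers tails lighter than all of these. Suppose $R(x)=x/\log x$ for large $x$. Then $T$ is long-tailed, and for large $x\le y$ concavity gives
\[
R(x)+R(y)-R(x+y)\ge2R(x)-R(2x)\sim(2\log2)\,x/\log^2x .
\]
Hence D and S hold.

\appendix

\section{Technical proofs in Section \ref{SecPre}}\label{AppA}

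\begin{proof}[Proof of Lemma \ref{LemAB}]
If $T$ is long-tailed, then $\psi_b(t)\to e^{-t}$ for each $t$. Under D we have $\psi_b(t)\le K(1+t)^{-1-\delta}$, so \eqref{Split} tends to $2$ by dominated convergence. It remains to check, under A and under B1--B2, that $T$ is long-tailed and that D holds.

Under A, $T$ is regularly varying by Karamata's theorem, and hence long-tailed. For $x\le y$ we have $T(y)\le KT(2y)\le KT(x+y)$. Since $T(x)=e^{-R(x)}$, D follows.

Under B2, $\Lambda(t)t^{-\beta_0}$ is eventually nonincreasing, and so is $\Lambda(t)/t$. Thus $\lambda(t)\to0$, and $\bar F$ and $T$ are long-tailed. For large $x$ and $t\ge x$ we get $\lambda(t)\le\beta_0\Lambda(x)/x$, and hence $\Lambda(t+x)-\Lambda(t)\le\beta_0\Lambda(x)$. Exponentiating and integrating over $t\ge y$ gives
\[
G(x+y)\ge\bar F(x)^{\beta_0}G(y),\qquad y\ge x.
\]
By B1, $G(x)\le x\bar F(x)$ for large $x$, and $\bar F$ decays faster than any power. For fixed $\beta\in(\beta_0,1)$ we therefore have $T(x)^\beta\le\bar F(x)^{\beta_0}$ for large $x$. Thus $T(x)T(y)\le e^{-(1-\beta)R(x)}T(x+y)$ for large $x\le y$. For bounded $x$, the inequality in D holds because $T$ is long-tailed.
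\end{proof}

\begin{proof}[Proof of Lemma \ref{LemMass}]
First, $\bar F(z)\le G(z-1)-G(z)=o(G(z))$. By \eqref{WH} and the elementary renewal theorem, $V((-t,0])\sim ct$ with $c=1/E|S_{\tau_-}|$. So for each $\varepsilon>0$ there is $K_\varepsilon$ with $|V((-t,0])-ct|\le\varepsilon t+K_\varepsilon$ for all $t>0$. Consequently
\[
H((z,\infty))=\int_{(z,\infty)}F(dx)\,V((z-x,0])\sim cG(z).
\]
Apply the second classical result quoted before \eqref{PV} to $Y'$ with law $H/p$. It gives
\[
\int H(dx)\,T(z-x)=pP(Y+Y'>z)=(p+o(1))T(z)+H((z,\infty)).
\]
The part of the integral over $x>z$ equals $H((z,\infty))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemBalance}]
Take $X$ independent of $M$. Since $(M+X)^+$ has the law of $M$, the variables $(M+X-b)^+$ and $(M-b)^+$ have the same law. Their truncations at level $n$ have equal means and differ by at most $|X|$. By dominated convergence,
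\[
E[(M+X-b)^+-(M-b)^+]=0.
\]
Given $M$, the difference has mean $G(b-M)$ if $M\le b$, and mean $\mu+G_-(M-b)$ if $M>b$. Hence
\[
|\mu|u(b)=E[G(b-M);M\le b]+E[G_-(M-b);M>b].
\]
Now add $G(b)u(b)=G(b)-G(b)P(M\le b)$ to both sides.
\end{proof}

\section{Technical proofs in Section \ref{SecLower}}\label{AppB}

\begin{proof}[Proof of Lemma \ref{LemSub}]
Write $T_j=T_{j,\theta_j}$ and $g_j(x)=\omega_jT_j(r_jx)$, so that $G=\sum_jg_j$. By \eqref{Sand}, $g_j=o(g_{j+1})$ for each $j$. Therefore
\begin{equation}\label{Null}
\sum_j\delta_jg_j(x)=o(G(x))\quad\text{as }x\to\infty,\quad\text{for every sequence }\delta_j\to0 .
\end{equation}
Let $\xi_j,\xi_j'$, $j\ge1$, be independent with tails $T_j$. Then
\[
G(0)^2P(Y_1+Y_2>x)=\sum_{i,j}\omega_i\omega_jP(\xi_i/r_i+\xi_j'/r_j>x).
\]

\emph{Off-diagonal terms.} Let $i<j$. The hazard rate bound, \eqref{Sand} and \eqref{Rates} give
\[
P(\xi_i/r_i+\xi_j'/r_j>x)\le T_j(r_jx)\,E\exp(e^{h_j}r_j\xi_i/r_i)\le(1+1/j)\,T_j(r_jx).
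\]
So the terms with $i\ne j$ sum to at most $2G(0)\sum_j(1+1/j)g_j(x)=(2+o(1))G(0)G(x)$.

\emph{Diagonal terms.} Put $t=r_jx$. If $t\le1.2k_j$, then $T_j(y)=e^{-y}$ on $[0,t/2]$. Splitting as in \eqref{Split},
\[
P(\xi_j+\xi_j'>t)=e^{-t}\Big(1+2\int_{t/2}^te^zT_j(z)\,dz\Big)\le e^{-t}(1+t+2A(h_j)).
\]
The $j$th diagonal term is then at most $(\omega_j+1.2\,\omega_jk_j+2\varepsilon_j)\,g_j(x)$.

If $t>1.2k_j$, then \eqref{Sand} gives $P(\xi_j+\xi_j'>t)\le(1+t)e^{2h_j-t}$. Here $t\ge k_j+t/6$, and $g_{j+1}(x)\ge\omega_je^{-k_j-t/12}$. The $j$th diagonal term is then at most
\[
k_j^6\,\sup_{z\ge k_j}\big((1+z)e^{-z/12}\big)\,g_{j+1}(x).
\]
In both cases the coefficient tends to zero as $j\to\infty$. By \eqref{Null}, the diagonal terms sum to $o(G(x))$.

Thus $P(Y_1+Y_2>x)\le(2+o(1))T(x)$. The matching lower bound follows from $P(Y_1+Y_2>x)\ge2T(x)-T(x)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemGap}]
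Primes refer to $\theta'$. The negative part of $F$ is exponential, so $H_-$ is the law of $-\mathcal E$. Hence $V$ is a unit mass at $0$ plus Lebesgue measure on $(-\infty,0)$. By \eqref{WH},
\[
H(dx)=F(dx)+\bar F(x)\,dx\quad(x>0),\qquad H((x,\infty))=\bar F(x)+G(x)\quad(x\ge0).
\]
In particular $p=q+\sum_j\omega_j<10^{-5}$ does not depend on $\theta$.

Let $\Delta(x)=(H'-H)((x,\infty))$, which vanishes for $x<0$. Let $D=T_{j,i}-T_{j,0}\ge0$, extended by zero to negative arguments. We have $G'(x)-G(x)=\omega_jD(r_jx)$, and the tail of $F'$ is at least that of $F$ minus $\omega_jr_j$. Therefore
\[
\Delta(x)\ge\omega_jD(r_jx)-\omega_jr_j .
\]
The geometric series in \eqref{WH} gives $\pi'-\pi=\nu*(H'-H)$, where $\nu=\pi*\pi'/(1-p)$. The measure $\nu$ has mass $1/(1-p)$, and
\[
\nu(dy)\ge(1-p)H(dy)\ge(1-p)\,\omega_jr_je^{-r_jy}\,dy,\qquad y>0 .
\]
It follows that
\begin{align*}
u^{\theta'}(b_j)-u^\theta(b_j)&=\int\nu(dy)\,\Delta(b_j-y)\\
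&\ge(1-p)\,\omega_j^2\int_0^{k_j}e^{-y}D(k_j-y)\,dy-\frac{\omega_jr_j}{1-p}\\
&=(1-p)\,\omega_j^2e^{-k_j}A(h_j)-\frac{\omega_jr_j}{1-p}
\ \ge\ \varepsilon_j\omega_{j+1}\Big(1-p-\frac{\omega_j}{1-p}\Big).
\end{align*}
The last factor exceeds $1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{AGT} S. Asmussen, P. W. Glynn and H. Thorisson. Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2 (1992), 130--157.

\bibitem{AK} S. Asmussen and D. P. Kroese. Improved algorithms for rare event simulation with heavy tails. \emph{Adv. Appl. Probab.} 38 (2006), 545--558.

\bibitem{BG} J. Blanchet and P. Glynn. Efficient rare-event simulation for the maximum of heavy-tailed random walks. \emph{Ann. Appl. Probab.} 18 (2008), 1351--1378.

\bibitem{BLi} J. Blanchet and C. Li. Efficient rare event simulation for heavy-tailed compound sums. \emph{ACM Trans. Model. Comput. Simul.} 21 (2011).

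\bibitem{BL} J. Blanchet and J. Liu. Efficient simulation and conditional functional limit theorems for ruinous heavy-tailed random walks. \emph{Stochastic Process. Appl.} 122 (2012), 2994--3031.

\bibitem{BW} J. Blanchet and A. Wallwater. Exact sampling of stationary and time-reversed queues. arXiv:1403.8117.

\bibitem{FH} J. M. Flegal and R. Herbei. Exact sampling for intractable probability distributions via a Bernoulli factory. \emph{Electron. J. Stat.} 6 (2012), 10--37.

\bibitem{FL} G. E. Forsythe and R. A. Leibler. Matrix inversion by a Monte Carlo method. \emph{Math. Tables Aids Comput.} 4 (1950), 127--129.

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary. \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed. Springer, 2013.

\bibitem{Hu} M. Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25 (2016); arXiv:1308.1562.

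\bibitem{Hu2} M. Huber. The fundamental theorem of perfect simulation. arXiv:1704.03561.

\bibitem{JT} P. E. Jacob and A. H. Thiery. On nonnegative unbiased estimators. \emph{Ann. Statist.} 43 (2015), 769--784.

\bibitem{KO} M. S. Keane and G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4 (1994), 213--219.

\bibitem{LDL} A. Lee, A. Doucet and K. {\L}atuszy\'nski. Perfect simulation using atomic regeneration with application to Sequential Monte Carlo. arXiv:1407.5770.

\bibitem{Li} T. Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.

\bibitem{MJB} K. R. A. Murthy, S. Juneja and J. Blanchet. State-independent importance sampling for random walks with regularly varying increments. \emph{Stochastic Systems} 4 (2014); arXiv:1206.3390.

\bibitem{NP} \c{S}. Nacu and Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15 (2005), 93--115.

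\bibitem{St} C. Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} 37 (1966), 271--275.

\end{thebibliography}

\end{document}
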